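\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\F}{{\mathbb F}}

\begin{document}
\title{A sharp bound for the index of an abelian normal subgroup in a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group with an abelian subgroup of index $n=p^{k}$, where $k\geq 2$. It is shown that if $p$ is odd then $G$ has an abelian normal subgroup of index at most $40n^{2}/(p^{2}k)$. This improves the Chermak--Delgado bound by a logarithmic factor. For every odd $p$ and infinitely many $k$ the statement becomes false when $40$ is replaced by $1/2$. For $p=2$ the best bound is exactly $n^{2}/4$. In particular, there is no prime $p$ for which the exponent $2$ can be lowered.
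\end{abstract}

This paper concerns a theorem of Chermak and Delgado \cite{CD}: a finite group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^{2}$. Extraspecial groups of exponent $p$ show that this is best possible. Extending them by an irreducible group of automorphisms shows that the exponent $2$ is also needed for normal subgroups of arbitrary finite groups. Such examples say nothing about normal subgroups of $p$-groups, because a $p$-group acting on a symplectic space over $\F_{p}$ always fixes a Lagrangian subspace.

Let $f_{p}(k)$ be the least integer $f$ such that every finite $p$-group with an abelian subgroup of index $p^{k}$ has an abelian normal subgroup of index at most $p^{f}$.

\begin{question}\label{q}
How fast does $f_{p}(k)$ grow? In particular, can the Chermak--Delgado bound be improved for $p$-groups by more than a constant factor?
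\end{question}

Earlier work has mostly asked when an abelian subgroup can be replaced by a normal one of the same index. Alperin \cite{A} showed that this is possible for index $p^{2}$, and for index $p^{3}$ when $p$ is odd; see also \cite{KJ}. Glauberman \cite{G1} showed that it is possible for index $p^{k}$ when $p$ is large compared with $k$. Replacement theorems for metabelian groups and for groups of small class were obtained in \cite{Gi, AG}. In general such a replacement is impossible, by an example of Alperin \cite[p.~349]{H} and examples in \cite{G1}. The Chermak--Delgado method was developed further for $p$-groups in \cite{G2}, and it readily gives $f_{p}(k)\leq 2k-2$ for $k\geq 2$. As far as we know, this has been the best general bound, and it was not known whether the coefficient $2$ is correct.

We answer Question \ref{q} as follows.

\begin{theorem}\label{main}
Let $k\geq 2$.
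\begin{enumerate}
\item If $p$ is odd, then $f_{p}(k)\leq 2k-2-\log_{p}(k/40)$.
\item If $p$ is odd, $r\geq 1$ and $k=\frac{p^{r}+1}{2}+r$, then
\[f_{p}(k)\geq 2k-2-r>2k-2-\log_{p}(2k).\]
\item $f_{2}(k)=2k-2$.
\end{enumerate}
\end{theorem}

Most of the paper is devoted to the first part. In Section \ref{weights} we replace the abelian subgroup by a series of characteristic subgroups, indexed by $[0,1]$, whose terms are on average at least as large. If the Chermak--Delgado bound is nearly attained, this series provides a large normal subgroup $H$ of class at most two, and only a small quotient of the group acts on $H/Z(H)$. In Section \ref{averaging} we take weighted sums over the conjugates of an isotropic subspace to obtain invariant subspaces which are orthogonal in pairs. When $p$ is odd one of them is paired with itself, and this is the source of the logarithm. The two arguments are combined in Section \ref{upper}, and the examples are given in Section \ref{examples}.

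\section{Background information}

All groups are finite. For a $p$-group $X$ we write $\ell(X)=\log_{p}|X|$. Recall that a maximal abelian normal subgroup of a $p$-group is its own centraliser. Recall also that if a $p$-group acts linearly on a finite-dimensional $\F_{p}$-space, then every invariant subspace is a member of a complete flag of invariant subspaces, and the group acts trivially on the factors of this flag.

Let $V$ and $Z$ be abelian groups and let $\omega :V\times V\rightarrow Z$ be alternating and biadditive. Subgroups $U,U'$ of $V$ are {\em orthogonal} if $\omega(U,U')=0$, and $U$ is {\em isotropic} if it is orthogonal to itself. If $H$ is a normal subgroup of $G$ of class at most two, then commutation induces such a map on $V=H/Z(H)$. In this case the preimage of a $G$-invariant isotropic subgroup of $V$ is an abelian normal subgroup of $G$.

We use the Chermak--Delgado theorem in the following form; see \cite{CD} or \cite[Section 1G]{I}.

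\begin{theorem}\label{cd}
Every finite group $K$ has a characteristic abelian subgroup $M$ such that $|M||C_{K}(M)|\geq |X||C_{K}(X)|$ for all subgroups $X$ of $K$.
\end{theorem}

The next lemma is a standard consequence, and we include the proof for completeness.

\begin{lemma}\label{two}
For every prime $p$ and every $k\geq 2$ we have $f_{p}(k)\leq 2k-2$.
\end{lemma}
\begin{proof}
Let $A$ be an abelian subgroup of index $p^{k}$ in a $p$-group $G$, and let $g=\ell(G)$. Choose a maximal subgroup $K$ containing $A$, and let $M$ be as in Theorem \ref{cd}. Then $M$ is normal in $G$ and $\ell(M)+\ell(C_{K}(M))\geq 2g-2k$. If $\ell(M)\geq g-2k+2$ we are done. Otherwise $\ell(M)=g-2k+1$ and $C_{K}(M)=K$. As $k\geq 2$ we have $M\neq K$, so $G$ has a normal subgroup $M_{1}$ with $M<M_{1}\leq K$ and $|M_{1}:M|=p$. This subgroup is abelian of index $p^{2k-2}$.
\end{proof}

\section{From abelian subgroups to characteristic series}\label{weights}

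We will use central series indexed by real numbers, in the spirit of the $N$-series of Lazard \cite{L}.

\begin{definition}
A {\em weight} on a $p$-group $K$ is a function $w:K\rightarrow [0,1]\cup\{\infty\}$ such that $w(x)=\infty$ if and only if $x=1$, and for all $x,y\in K$
\[w(xy)\geq \min(w(x),w(y)),\qquad w([x,y])\geq w(x)+w(y).\]
\end{definition}

Given a weight $w$, put $N_{t}=\{x:w(x)\geq t\}$ and $N_{>t}=\{x:w(x)>t\}$. These are normal subgroups of $K$, and
\[N_{0}=K,\qquad N_{>1}=1,\qquad [N_{s},N_{t}]\leq N_{s+t}\quad (s,t\geq 0).\]
The {\em levels} of $w$ are the numbers $\lambda_{1}\leq \cdots \leq \lambda_{g}$, where $g=\ell(K)$ and each $t\in[0,1]$ is listed $\ell(N_{t}/N_{>t})$ times. Thus $\ell(N_{t})$ is the number of $i$ with $\lambda_{i}\geq t$. Define
\[F(w)=\sum_{i=1}^{g}\lambda_{i}=\int_{0}^{1}\ell(N_{t})\,dt,\qquad Q(w)=\sum_{i=1}^{g}\lambda_{i}^{2}.\]

We first show that any two weights have a midpoint.

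\begin{lemma}\label{mid}
Let $w$ and $w'$ be distinct weights on $K$. Then there is a weight $w''$ on $K$ such that
\[F(w'')=\frac{F(w)+F(w')}{2},\qquad Q(w'')<\frac{Q(w)+Q(w')}{2}.\]
\end{lemma}
\begin{proof}
Let $N_{t}$ and $N'_{t}$ be the subgroups defined by $w$ and $w'$. Let $S$ consist of $0$ and the finite values of $w$ and $w'$. For $s,t\in S$ put
\[P_{s,t}=N_{s}\cap N'_{t},\qquad P^{+}_{s,t}=(N_{>s}\cap N'_{t})(N_{s}\cap N'_{>t}),\qquad d(s,t)=\ell(P_{s,t}/P^{+}_{s,t}).\]
Order $S\times S$ componentwise. We claim that for every upward closed subset $E$ of $S\times S$,
\begin{equation}\label{count}
\ell\Big(\prod_{(s,t)\in E}P_{s,t}\Big)=\sum_{(s,t)\in E}d(s,t).
\end{equation}
Let $(s,t)$ be a minimal element of $E$, and let $X$ be the product over the other elements of $E$. Then $P^{+}_{s,t}\leq X\leq N_{>s}N'_{>t}$. If $xy\in P_{s,t}$ with $x\in N_{>s}$ and $y\in N'_{>t}$, then $x\in N'_{t}$ and $y\in N_{s}$. Hence $X\cap P_{s,t}=P^{+}_{s,t}$, so $\ell(XP_{s,t})=\ell(X)+d(s,t)$. Now (\ref{count}) follows by induction on $|E|$.

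For $r\geq 0$ let $M_{r}$ be the product of all $P_{s,t}$ with $s,t\in S$ and $s+t\geq 2r$. Then $M_{0}=K$, and $M_{r}=1$ for $r>1$. For all real $s,t\geq 0$ we have $N_{s}\cap N'_{t}\leq M_{(s+t)/2}$, because if this intersection is non-trivial then $s$ and $t$ can be rounded up to elements of $S$ without changing it. All these subgroups are normal and
\[[P_{s,t},P_{s',t'}]\leq N_{s+s'}\cap N'_{t+t'},\]
so $[M_{r},M_{r'}]\leq M_{r+r'}$. Therefore $w''(x)=\max\{r:x\in M_{r}\}$, for $x\neq 1$, defines a weight.

By (\ref{count}), the levels of $w$, $w'$ and $w''$ are obtained by listing respectively $s$, $t$ and $(s+t)/2$ exactly $d(s,t)$ times for each $(s,t)\in S\times S$. This gives the formula for $F(w'')$, and it shows that
\[Q(w'')=\frac{Q(w)+Q(w')}{2}-\frac{1}{4}\sum_{s,t\in S}d(s,t)(s-t)^{2}.\]
If the last sum were zero, then by (\ref{count}) the groups $N_{s}$, $N'_{s}$ and $N_{s}\cap N'_{s}$ would have the same order for every $s\in S$. This would give $w=w'$.
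\end{proof}

In the next proof we single out a canonical filtration by strict convexity, as Kempf \cite{K} does in invariant theory.

\begin{proposition}\label{series}
Let $A$ be an abelian subgroup of a $p$-group $G$. Then there is a weight $w$ on $G$, invariant under all automorphisms of $G$, such that $F(w)\geq \ell(A)$.
\end{proposition}
\begin{proof}
Let $K$ be any $p$-group and let $g=\ell(K)$. The weights on $K$ form a closed subset of $[0,1]^{K\setminus\{1\}}$ which contains the zero function. The level $\lambda_{i}$ is the $p^{g-i+1}$-th largest value of $w$, counted with multiplicity, so $F$ and $Q$ are continuous. Among the weights which maximise $F$, choose one which minimises $Q$. It is unique by Lemma \ref{mid}, and so it is invariant under all automorphisms of $K$. Call it $w_{K}$.

Suppose that $K$ is normal in a $p$-group $K_{1}$, and extend $w_{K}$ by zero on $K_{1}\setminus K$. The subgroups $N_{t}$ with $t>0$ are unchanged. They are characteristic in $K$ and hence normal in $K_{1}$, so the extension is a weight with the same value of $F$. Consequently $F(w_{K_{1}})\geq F(w_{K})$.

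The function equal to $1$ on $A\setminus\{1\}$ is a weight on $A$, so $F(w_{A})=\ell(A)$. Since $A$ is subnormal in $G$, we obtain $F(w_{G})\geq \ell(A)$.
\end{proof}

\section{From isotropic subspaces to invariant subspaces}\label{averaging}

In this section $p$ is odd and $G$ is a $p$-group.

\begin{lemma}\label{flag}
Let $G$ act on a set $\Omega$ of odd cardinality $q$. Let $R$ be the space of functions $\Omega\rightarrow \F_{p}$, with the symmetric form $(f,f')=\sum_{C\in\Omega}f(C)f'(C)$. Then there are $G$-invariant subspaces $0=R_{0}<R_{1}<\cdots<R_{q}=R$ such that $R_{i}^{\perp}=R_{q-i}$ for all $i$.
\end{lemma}
\begin{proof}
Let $T$ be maximal among the $G$-invariant subspaces with $T\subseteq T^{\perp}$, and let $E=T^{\perp}/T$. By maximality, no non-zero fixed vector of $E$ is orthogonal to itself. The invariant subspace $[E,G]$ is orthogonal to every fixed vector, so it contains no non-zero fixed vector, and hence $[E,G]=0$.

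Thus every vector of $E$ is fixed, and the form on $E$ is anisotropic. Over a finite field this implies $\dim E\leq 2$. Since $\dim E=q-2\dim T$ is odd, $\dim E=1$. Now take a complete invariant flag of $T$ together with the orthogonal complements of its members.
\end{proof}

\begin{proposition}\label{linear}
Let $G$ act linearly on an $\F_{p}$-space $V$ of dimension $v$. Let $\omega$ be a non-zero alternating bilinear map from $V\times V$ to an $\F_{p}$-space, and suppose that $G$ maps isotropic subspaces to isotropic subspaces. Suppose that every $G$-invariant isotropic subspace has dimension at most $\beta$. If $B$ is an isotropic subspace of dimension $a$ whose $G$-orbit has cardinality $q$, then
\[v-\beta-1\leq q\,(v+\beta-1-2a).\]
\end{proposition}
\begin{proof}
Let $\Omega$ be the orbit of $B$. Its cardinality is a power of $p$, so Lemma \ref{flag} applies. Choose $f_{i}\in R_{i}\setminus R_{i-1}$ for $1\leq i\leq q$.

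Let $X$ be the space of all families $x=(x_{C})_{C\in\Omega}$ with $x_{C}\in C$, so that $\dim X=qa$. For $f\in R$ and $x\in X$ define
\[\langle f,x\rangle=\sum_{C\in\Omega}f(C)\,x_{C}\in V.\]
Put
\[X_{i}=\{x\in X:\langle f,x\rangle=0\mbox{ for all }f\in R_{i-1}\},\qquad U_{i}=\{\langle f_{i},x\rangle:x\in X_{i}\}.\]
Then $X_{1}=X$, $X_{q+1}=0$ and $U_{i}\cong X_{i}/X_{i+1}$. Therefore
\begin{equation}\label{total}
\dim U_{1}+\cdots+\dim U_{q}=qa.
\end{equation}

The group $G$ acts on $X$ and $R$ by $(\gamma x)_{\gamma C}=\gamma x_{C}$ and $(\gamma f)(\gamma C)=f(C)$, and $\langle \gamma f,\gamma x\rangle=\gamma\langle f,x\rangle$. Hence $X_{i}$ is invariant. Since $\gamma f_{i}-f_{i}\in R_{i-1}$, we have $\gamma\langle f_{i},x\rangle=\langle f_{i},\gamma x\rangle$ for $x\in X_{i}$. So $U_{i}$ is invariant too.

We will show that $U_{i}$ is orthogonal to $U_{q+1-i}$. Let $f_{1}^{*},\ldots,f_{q}^{*}$ be the basis of $R$ dual to $f_{1},\ldots,f_{q}$. Then $f_{j}^{*}$ lies in $R_{j-1}^{\perp}=R_{q+1-j}$ but not in $R_{j}^{\perp}=R_{q-j}$. Moreover $\sum_{j}f_{j}(C)f_{j}^{*}(C')$ equals $1$ if $C=C'$ and $0$ otherwise. As every $C\in\Omega$ is isotropic, for all $x,y\in X$ we get
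\[0=\sum_{C\in\Omega}\omega(x_{C},y_{C})=\sum_{j=1}^{q}\omega\big(\langle f_{j},x\rangle,\langle f_{j}^{*},y\rangle\big).\]
Let $x\in X_{i}$ and $y\in X_{q+1-i}$. Then $\langle f_{j},x\rangle=0$ for $j<i$, and $\langle f_{j}^{*},y\rangle=0$ for $j>i$. The remaining term is a non-zero scalar multiple of $\omega(\langle f_{i},x\rangle,\langle f_{q+1-i},y\rangle)$, which must therefore vanish.

It follows that the middle space $U_{(q+1)/2}$ is isotropic, so its dimension is at most $\beta$. For the other spaces we claim that
\[\dim U_{i}+\dim U_{q+1-i}\leq v+\beta-1.\]
The intersection $I=U_{i}\cap U_{q+1-i}$ is invariant and isotropic, so $\dim I\leq\beta$. This proves the claim if $U_{i}+U_{q+1-i}\neq V$. If the sum is $V$, then $I$ is orthogonal to $V$, and $I\neq V$ because $\omega\neq 0$. So $I$ has codimension one in some invariant subspace, and that subspace is isotropic. Hence $\dim I\leq\beta-1$, and the claim holds again.

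By (\ref{total}) we obtain $qa\leq \frac{q-1}{2}(v+\beta-1)+\beta$, which is the required inequality.
\end{proof}

\section{The upper bound}\label{upper}

We can now prove the first part of Theorem \ref{main}.

\begin{theorem}\label{bound}
Let $p$ be odd, and let $G$ be a $p$-group with an abelian subgroup $A$ of index $p^{k}$, where $k\geq 2$. Let $p^{2k-\delta}$ be the least index of an abelian normal subgroup of $G$. Then $k\leq 40p^{\delta-2}$.
\end{theorem}
\begin{proof}
By Lemma \ref{two} we have $\delta\geq 2$, and hence $\delta\leq 2p^{\delta-2}$. We may therefore assume that $k\geq 8\delta$. Let $g=\ell(G)$ and let $p^{b}$ be the largest order of an abelian normal subgroup. Then
\[g-b=2k-\delta\geq 15\delta.\]

Take a weight $w$ as in Proposition \ref{series}, with subgroups $N_{t}$ and levels $\lambda_{i}$, and put $\mu_{i}=\min(\lambda_{i},\frac12)$. For $t>\frac12$ the normal subgroup $N_{t}$ is abelian, so the integrand in
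\[J=2\int_{1/2}^{1}\big(b-\ell(N_{t})\big)\,dt\]
is non-negative. We have $2F(w)=2\sum_{i}\mu_{i}+b-J$ and $F(w)\geq g-k$. Therefore
\begin{equation}\label{budget}
\sum_{i=1}^{g}(1-2\mu_{i})+J\leq\delta,
\end{equation}
and every term on the left is non-negative.

\medskip
{\em Step 1. The lowest $\delta$ levels cannot all be small.}
Suppose that $\ell(N_{t})=b$ for some $t$ with $\frac12<t\leq 1$. Then $N_{t}$ is its own centraliser, so it contains $N_{>1-t}$. Hence at least $g-b$ levels are at most $1-t$. By (\ref{budget}) we get $15\delta(2t-1)\leq\delta$, that is, $t\leq \frac{8}{15}$.

So $\ell(N_{t})\leq b-1$ for $t>\frac{8}{15}$, and $J\geq\frac{14}{15}$. Keeping only the first $\delta$ terms of the sum in (\ref{budget}), we obtain
\begin{equation}\label{low}
\mu_{1}+\cdots+\mu_{\delta}\geq \tfrac{7}{15}.
\end{equation}

\medskip
{\em Step 2. A normal subgroup of class at most two.}
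Put $\eta_{0}=\frac13$ and $\eta_{s}=2^{-s-3}$ for $s\geq 1$. The sum of all these numbers is $\frac{11}{24}<\frac{7}{15}$. By (\ref{low}) there is $s\in\{0,\ldots,\delta-1\}$ with $\mu_{\delta-s}>\eta_{s}$. Take the largest such $s$ and put
\[\eta=\eta_{s},\qquad j=\delta-s-1.\]
For $i\leq j$ we have $\lambda_{i}=\mu_{i}\leq\eta_{\delta-i}<\eta$, while $\lambda_{j+1}>\eta$. In particular $\mu_{1}+\cdots+\mu_{j}\leq\frac18$, so (\ref{budget}) gives
\begin{equation}\label{rest}
\sum_{i>j}(1-2\mu_{i})+J\leq s+\tfrac54.
\end{equation}

Define
\[K=N_{>\eta},\qquad H=N_{>(1-\eta)/2},\qquad Z=Z(H).\]
Then $|G:K|=p^{j}$, and $H\leq K$ because $\eta\leq\frac13$. Also
\[[K,H]\leq N_{>(1+\eta)/2}\leq Z.\]
So $H$ has class at most two and $K$ acts trivially on $H/Z$. Put
\[c=\ell(K/H),\qquad \beta=b-\ell(Z)\geq 0.\]
There are $c$ indices $i>j$ with $\lambda_{i}\leq(1-\eta)/2$, and each contributes at least $\eta$ to the sum in (\ref{rest}). Since $N_{t}\leq Z$ for $t>(1+\eta)/2$, we also have $J\geq(1-\eta)\beta$. Consequently
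\begin{equation}\label{cb}
\eta c+(1-\eta)\beta\leq s+\tfrac54.
\end{equation}

\medskip
{\em Step 3. Passing to a vector space.}
Write $V_{0}=H/Z$ additively, and let $\omega:V_{0}\times V_{0}\rightarrow Z$ be induced by commutation. By the definition of $b$, every $G$-invariant isotropic subgroup $U$ of $V_{0}$ satisfies $\ell(U)\leq\beta$. Let $V_{0}[p^{i}]$ denote the kernel of multiplication by $p^{i}$, and put
\[V=V_{0}[p],\qquad e=\ell(V_{0}/V)=\ell(pV_{0}).\]
We claim that
\begin{equation}\label{D}
c+e\leq D_{s},\qquad\mbox{where } D_{0}=0\mbox{ and } D_{s}=(4s+5)2^{s+1}\mbox{ for }s\geq 1.
\end{equation}

Suppose first that $s\geq 1$, and consider the invariant subgroup
\[U=\sum_{i\geq 1}\big(p^{i}V_{0}\cap V_{0}[p^{i}]\big).\]
It is isotropic, because $V_{0}[p^{i}]$ is orthogonal to $p^{i'}V_{0}$ whenever $i\leq i'$. In a decomposition of $V_{0}$ into cyclic groups, a summand of order $p^{m}$ contributes $\lfloor m/2\rfloor$ to $\ell(U)$ and $m-1$ to $e$. Hence $e\leq 2\ell(U)\leq 2\beta$. Since $1-\eta\geq 2\eta$, inequality (\ref{cb}) gives $c+e\leq (s+\frac54)/\eta=D_{s}$.

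Suppose now that $s=0$. Then $H=K$, so $c=0$, and (\ref{cb}) gives $\beta\leq 1$. Assume that $e>0$. Then $L=V\cap pV_{0}$ is non-zero, invariant and orthogonal to $V$, so $\dim L=1$. An invariant plane in $V$ containing $L$ would be isotropic, and therefore $V=L$. It follows that $V_{0}=H/Z(H)$ is cyclic, hence trivial, a contradiction. This proves (\ref{D}).

\medskip
{\em Step 4. Applying Proposition \ref{linear}.}
Let $h=\ell(AK/K)$, and let $B$ be the intersection of $V$ with $(A\cap H)Z/Z$. Then $B$ is isotropic and invariant under $AK$, so its $G$-orbit has at most $p^{j-h}$ elements. Put $v=\dim V$ and $a=\dim B$. We have $\ell(A\cap H)\geq g-k-h-c$ and $g-\ell(Z)=2k-\delta+\beta$. Therefore
\[v=2k-\delta+\beta-j-c-e,\qquad a\geq k-\delta+\beta-h-c-e.\]
Using $j=\delta-s-1$ and (\ref{D}), we get
\[v-\beta-1\geq 2k-2\delta-D_{s},\qquad v+\beta-1-2a\leq s+D_{s}+2h.\]

If $\omega$ vanishes on $V\times V$, then $v-\beta-1<0$. Otherwise Proposition \ref{linear} applies, since the values of $\omega$ on $V\times V$ lie in an elementary abelian subgroup of $Z$. In both cases
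\begin{equation}\label{last}
2k\leq 2\delta+D_{s}+p^{\delta-1-s-h}(s+D_{s}+2h).
\end{equation}

Recall that $2\delta\leq 4p^{\delta-2}$. If $s=0$, then (\ref{last}) and $hp^{-h}\leq p^{-1}$ give $2k\leq 6p^{\delta-2}$.

If $s\geq 1$, then $p^{-h}(s+D_{s}+2h)\leq s+D_{s}$ and $p^{\delta-1-s}\geq 1$, so
\[2k\leq p^{\delta-2}\Big(4+\frac{s+2D_{s}}{3^{s-1}}\Big).\]
The fraction equals $73$ for $s=1$. It decreases with $s$, because $s+1<3s$ and $D_{s+1}<3D_{s}$. Hence $2k\leq 77p^{\delta-2}$, and the theorem follows.
\end{proof}

\section{The bound is sharp}\label{examples}

Our examples are groups of class two, extended by an automorphism which permutes their generators. Constructions of this kind go back to the examples of Alperin and Glauberman mentioned at the beginning \cite{H, G1}. To approach the upper bound for odd $p$ we let the order of the automorphism grow.

\begin{proposition}\label{odd}
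Let $p$ be odd, $r\geq 1$, $m=p^{r}$ and $k=\frac{m+1}{2}+r$. There is a $p$-group with an abelian subgroup of index $p^{k}$ in which every abelian normal subgroup has index at least $p^{2k-2-r}$.
\end{proposition}
\begin{proof}
Let $V$ and $Z$ be copies of $\F_{p}^{m}$, with coordinates indexed by the integers modulo $m$. Define $\omega:V\times V\rightarrow Z$ by
\[\omega(x,y)_{i}=x_{i}y_{i+1}-x_{i+1}y_{i}.\]
Let $P$ be the set $V\times Z$ with the multiplication
\[(x,z)(y,z')=\big(x+y,\ z+z'+\tfrac12\omega(x,y)\big).\]
This is a group of class two with commutator map $\omega$. The cyclic shift $\sigma$ of the coordinates of $V$ and $Z$ is an automorphism of $P$ of order $m$. Let $G=P\rtimes\langle\sigma\rangle$, so that $\ell(G)=2m+r$.

The vectors of $V$ supported on $\{1,3,\ldots,m-2\}$ form an isotropic subspace of dimension $(m-1)/2$. Its preimage in $P$ is an abelian subgroup of index $p^{k}$ in $G$.

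Let $N$ be an abelian normal subgroup of $G$, and let $U$ be the image of $N\cap P$ in $V$. Then $U$ is isotropic and $\sigma$-invariant. If $U\neq 0$, then by invariance every coordinate function is non-zero on $U$, and by isotropy any two consecutive coordinate functions are proportional on $U$. Hence $\dim U\leq 1$.

If $N$ contained an element with image $\tau\neq 1$ in $\langle\sigma\rangle$, then by normality $U$ would contain $(\tau-1)V$. This is impossible, as $\dim(\tau-1)V\geq m-m/p\geq 2$. Therefore $N\leq P$ and $\ell(N)\leq m+1$. So $\ell(G/N)\geq m-1+r=2k-2-r$.
\end{proof}

\begin{proposition}\label{even}
For every $k\geq 2$ there is a $2$-group with an abelian subgroup of index $2^{k}$ in which every abelian normal subgroup has index at least $2^{2k-2}$.
\end{proposition}
\begin{proof}
For $k=2$ take the direct product of two dihedral groups of order $8$. Let $k\geq 3$ and $X=\F_{2}^{k-1}$. Let $P$ be the set $X\times X\times (X\otimes X)$ with the multiplication
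\[(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+x\otimes y').\]
Its commutator map on $V=X\times X$ is $\omega((x,y),(x',y'))=x\otimes y'+x'\otimes y$. Writing $z\mapsto z^{T}$ for the interchange of the tensor factors, one checks directly that
\[\sigma(x,y,z)=\big(y,\ x,\ (z+x\otimes y)^{T}\big)\]
is an automorphism of $P$ of order $2$. Let $G=P\rtimes\langle\sigma\rangle$. The elements $(x,0,z)$ form an abelian subgroup of index $2^{k}$.

Let $N$ be an abelian normal subgroup of $G$, and let $U$ be the image of $N\cap P$ in $V$. If $(x,y)\in U$ then $(y,x)\in U$, so $x\otimes x=y\otimes y$ and $x=y$. If $(x,x)$ and $(x',x')$ lie in $U$, then $x\otimes x'=x'\otimes x$, so $x$ and $x'$ are linearly dependent. Hence $\dim U\leq 1$.

Since $\dim(\sigma-1)V=k-1\geq 2$, we get $N\leq P$ as in the previous proof. Therefore $\ell(G/N)\geq 1+(\dim V-1)=2k-2$.
\end{proof}

The three parts of Theorem \ref{main} now follow from Theorem \ref{bound}, from Proposition \ref{odd}, and from Proposition \ref{even} together with Lemma \ref{two}. We also obtain the growth rate of $f_{p}$ and infinitely many of its exact values.

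\begin{corollary}
For every prime $p$ we have $f_{p}(k)/k\rightarrow 2$ as $k\rightarrow\infty$. If $p>80$, $r\geq 1$ and $k=\frac{p^{r}+1}{2}+r$, then $f_{p}(k)=2k-2-r$.
\end{corollary}
\begin{proof}
An abelian normal subgroup of a direct product is contained in the product of its projections, and these are abelian and normal in the factors. Hence $f_{p}(k+k')\geq f_{p}(k)+f_{p}(k')$. By Fekete's lemma $f_{p}(k)/k$ tends to its supremum, which is $2$ by Lemma \ref{two} and Propositions \ref{odd} and \ref{even}.

In the second statement $k/40>p^{r}/80>p^{r-1}$. So Theorem \ref{main} gives
\[2k-2-r\leq f_{p}(k)<2k-1-r.\qedhere\]
\end{proof}

For odd $p$ our lower bound matches the upper bound only along a sparse sequence of values of $k$. We do not know the answer to the following question.

\begin{question}
Let $p$ be an odd prime. Is $2k-\log_{p}k-f_{p}(k)$ bounded as $k$ runs through all positive integers?
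\end{question}

\end{document}
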